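\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\R}{$\mathbb{R}$}
\newcommand{\Q}{$\mathbb{Q}$}
\newcommand{\Z}{$\mathbb{Z}$}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nasi}[thm]{}

\begin{document}

\title[Weak vanishing theorems for surfaces]
{Tanaka's weak vanishing theorems for surfaces via Serre vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanaka's weak Kodaira vanishing theorem for
surfaces in positive characteristic, together with its Kawamata--Viehweg
and Nadel forms. The proof works directly on normal surfaces and needs
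neither Fujita vanishing nor a covering trick.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Kodaira vanishing fails for surfaces in characteristic $p>0$
(\cite{Raynaud}). Tanaka discovered in \cite{Tanaka1} that it is restored
by adding a large multiple of any nef divisor $N\not\equiv 0$, and that
this is enough to run the X-method on surfaces. His proof rests on the
Fujita vanishing theorem. To reach the forms which the X-method requires,
he also uses Kawamata's covering lemma, an induction on blow-ups and a
relative vanishing theorem. Are these tools necessary? We show that none
of them is. In the following three theorems, $X$ is a normal projective
surface over an algebraically closed field of characteristic $p>0$, and
$N\not\equiv 0$ is a nef Cartier divisor on $X$.

\begin{thm}[weak Kodaira vanishing theorem]\label{0kodaira}
There is an integer $m_0$, depending only on $X$, such that every ample
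Cartier divisor $A$ satisfies
$$H^i(X, K_X+A+mN)=0\qquad (i>0,\ m\geq m_0).$$
\end{thm}

The same argument applies to divisors with real coefficients. Nothing is
assumed about their fractional parts.

\begin{thm}[weak Kawamata--Viehweg vanishing theorem]\label{0kv}
Every nef and big \R-Cartier \R-divisor $B$ satisfies
$$H^i(X, K_X+\lceil B\rceil+mN)=0\qquad (i>0,\ m\gg 0).$$
\end{thm}

\begin{thm}[weak Nadel vanishing theorem]\label{0nadel}
Suppose that $\Delta$ is an \R-divisor with $K_X+\Delta$ \R-Cartier, and
that $L$ is a Cartier divisor with $L-(K_X+\Delta)$ nef and big. Then the
multiplier ideal $\mathcal J_\Delta$ satisfies
$$H^i(X, \mathcal J_\Delta\otimes\cO_X(L+mN))=0\qquad (i>0,\ m\gg 0).$$
\end{thm}

We prove all three in the stronger forms of \cite[Section~2]{Tanaka1},
where $N$ is an \R-divisor and the bound is uniform in an additional nef
summand.

The idea is as follows. The sheaf $F_*\cO_X/\cO_X$ is torsion-free, so its
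twist by $\cO_X(-T)$ has no sections when $T$ is a Cartier divisor of
large degree. This twist contains the cokernel of
$\cO_X(-D)\to F_*\cO_X(-pD)$ for \emph{every} \Q-divisor $D\geq T$.
Applying this to $D, pD, p^2D,\dots$, we get injections
$$H^1(X,\cO_X(-D))\hookrightarrow H^1(X,\cO_X(-pD))\hookrightarrow
H^1(X,\cO_X(-p^2D))\hookrightarrow\cdots.$$
If $D$ is ample, these groups are eventually zero by Serre duality and
Serre vanishing.

In \cite{Tanaka1}, the bound on $m$ comes from the kernel of the trace map
$F^e_*\omega_X\to\omega_X$. Thus $e$ has to be chosen before $m$, and this
is what calls for Fujita vanishing. In the argument above $e$ is chosen
last. Moreover, the singularities of $X$ and of the support of $D$ play no
role. Hence a nef and big divisor can be perturbed to an ample one on $X$
itself, and there is no reason to blow up or to pass to a cover.

\begin{nasi}[Overview of contents]
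Section~1 fixes the conventions. Section~2 lists the textbook results
which we use and then proves the three theorems.
\end{nasi}

\begin{nasi}[Overview of related literature]
We describe the origin of the ingredients, and then the other approaches
known to us.

(Injectivity of Frobenius)
It is classical to study $H^1(X,\cO_X(-D))$ by iterating Frobenius; see
\cite{Mumford}, \cite{Tango} and \cite{Szpiro}. On a smooth variety, the
kernel of one step is described by exact differentials
(\cite{Tango}, \cite[Theorem~1]{Mukai}). Following Szpiro,
\cite[Section~9]{Langer} obtains in this way the vanishing of $H^1$ for
ample Cartier divisors of large degree, which yields
Theorem~\ref{0kodaira} for smooth $X$. In that special case our proof is
this classical argument with the differential forms taken out.

The closest precedent for our comparison of cokernels is the proof of
\cite[Lemma~3.2]{CT}. There, for an effective \Z-divisor $D$ on a normal
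variety, the cokernel of $\cO_X(-D)\to F_*\cO_X(-pD)$ is embedded in
$F_*\cO_X/\cO_X$. This gives injectivity when $H^1(X,\cO_X)=0$, and
\cite[Proposition~3.3]{CT} then concludes by quoting Tanaka's theorem.
What we add is the observation that the same embedding, applied to
\Q-divisors and combined with a degree bound, proves Tanaka's theorem
itself in all three forms.

Perturbing a nef and big divisor without changing its round-up is a
standard device; see for instance \cite[Section~4]{Enokizono1}. In
characteristic zero, Kawamata--Viehweg vanishing on normal surfaces without
a normal crossing hypothesis is due to \cite{Sakai}.

(Other approaches)
\cite[Theorems~3.8 and 3.9]{Tanaka2} extend the results of \cite{Tanaka1}
to arbitrary fields of characteristic $p$, again by reduction to the simple
normal crossing case. For nef and big Cartier divisors on smooth surfaces,
effective vanishing theorems come from bend-and-break or from
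Bogomolov-type inequalities; see \cite[Section~5]{DF},
\cite[Section~3]{YZ} and the references there. These deeper methods give
bounds in terms of numerical invariants of $X$, which ours does not.
Finally, \cite[Theorem~1.1]{Enokizono2} covers round-ups of nef and big
divisors on normal surfaces, provided that the round-up has sufficiently
many sections. That hypothesis can fail here, since $|A+mN|$ may be empty
for every $m$ when $N^2=0$.
\end{nasi}

\section{Notations}

The base field $k$ is algebraically closed of characteristic $p>0$, and $X$
is always a normal projective surface over $k$ with function field $k(X)$.
The absolute Frobenius morphism $F:X\to X$ is finite and is the identity on
the underlying space. Hence $F_*$ preserves coherence and cohomology
groups.

Divisors are Weil divisors. An \R-divisor is \emph{\R-Cartier} if it is a
real linear combination of Cartier divisors, and this condition is
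understood whenever we call a divisor ample, nef or big. For an \R-divisor
$D$ and a non-empty open set $U\subset X$, we put
$$\Gamma(U,\cO_X(-D)):=\{f\in k(X)^\times\mid \dv(f)|_U\geq D|_U\}\cup\{0\}.$$
Thus $\cO_X(-D)=\cO_X(-\lceil D\rceil)$. For a \Z-divisor $D$, we shorten
$H^i(X,\cO_X(D))$ to $H^i(X,D)$.

If $H$ is an ample Cartier divisor, then every curve $C\subset X$ lies on a
member of $|aH|$ for some $a>0$. We use two consequences of this freely.
\begin{itemize}
\item Every \R-divisor is bounded above by an effective Cartier divisor.
Hence every \R-divisor is bounded below by a Cartier divisor, and every
Cartier divisor is a difference of effective Cartier divisors.
\item If $N\not\equiv0$ is nef, then $N\cdot H>0$. Indeed, we may choose $C$
with $N\cdot C>0$, and then $aN\cdot H\geq N\cdot C$.
\end{itemize}

\section{Vanishing theorems for normal surfaces}

Everything in this section follows from Proposition~\ref{injective} and the
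following standard results, which hold in any characteristic.

\begin{fact}\label{facts}
\leavevmode
\begin{enumerate}
\item {\rm (Serre vanishing)} If $\mathcal F$ is coherent and $A$ is an
ample Cartier divisor, then $H^i(X,\mathcal F\otimes\cO_X(nA))=0$ for $i>0$
and $n\gg0$.
\item {\rm (Serre duality)} If $D$ is a \Z-divisor, then $H^i(X,K_X+D)$ is
dual to $H^{2-i}(X,-D)$.
\item The sum of an ample and a nef \R-divisor is ample. An ample
combination $\sum a_jD_j$ of Cartier divisors stays ample under small
changes of the $a_j$.
\item {\rm (Kodaira's lemma)} If $B$ is a big \R-divisor, then $B-E$ is
ample for some effective \R-Cartier \R-divisor $E$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) is \cite[Chapter~III, Theorem~5.2]{Hartshorne}. (2) is
\cite[Theorem~5.71]{KM}, applied to the Cohen--Macaulay sheaf $\cO_X(-D)$.
For (3) and (4), see \cite[Sections~1.3, 1.4 and 2.2]{Lazarsfeld}.
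\end{proof}

\begin{prop}\label{injective}
There is an ample Cartier divisor $H$ on $X$ with the following property.
If $T$ is a Cartier divisor with $T\cdot H>H^2$ and $D\geq T$ is a
\Q-divisor, then the Frobenius map
$$H^1(X,\cO_X(-D))\to H^1(X,\cO_X(-pD))$$
is injective.
\end{prop}

\begin{proof}
Regard $V:=k(X)/k(X)^p$ as a $k(X)$-vector space by $g\cdot[f]:=[g^pf]$.
For any \Q-divisor $D$, let $\cQ_D$ be the image of $F_*\cO_X(-pD)$ in the
constant sheaf $V$. On each open set, $\dv(f^p)\geq pD$ is equivalent to
$\dv(f)\geq D$. Therefore the sequence
\begin{equation}\label{seq}
0\to\cO_X(-D)\xrightarrow{\,f\mapsto f^p\,}F_*\cO_X(-pD)\to\cQ_D\to0
\end{equation}
is exact.

The sheaf $\cQ_0$ is coherent by (\ref{seq}), and it is torsion-free
because it lies in $V$. Choose an ample Cartier divisor $H$ such that
$\mathcal Hom(\cQ_0,\cO_X)\otimes\cO_X(H)$ is generated by global sections,
say by $s$ of them. They define a map $\cQ_0\to\cO_X(H)^{\oplus s}$ which
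is injective at the generic point, and hence injective.

Now let $D\geq T$ be as in the statement. Then
$\cO_X(-pD)\subset\cO_X(-pT)$, so that
$$\cQ_D\subset\cQ_T\simeq\cQ_0\otimes\cO_X(-T)
\hookrightarrow\cO_X(H-T)^{\oplus s},$$
where the isomorphism is the projection formula. Since $(H-T)\cdot H<0$,
the last sheaf has no non-zero global section. Thus $H^0(X,\cQ_D)=0$, and
the cohomology sequence of (\ref{seq}) gives the injectivity.
\end{proof}

We fix such a divisor $H$ from now on. The hypothesis of
Proposition~\ref{injective} survives multiplication by $p$, so we can
iterate.

\begin{prop}\label{ample}
Let $A$ be an ample \Q-Cartier \Q-divisor. If $A\geq T$ for some Cartier
divisor $T$ with $T\cdot H>H^2$, then
$$H^i(X,K_X+\lceil A\rceil)=0\qquad(i>0).$$
\end{prop}

\begin{proof}
By Serre duality, we have to show that $H^0$ and $H^1$ of $\cO_X(-A)$
vanish. For $H^0$, this holds because $\cO_X(-A)\subset\cO_X(-T)$ and
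$T\cdot H>0$.

Choose an integer $d>0$ such that $dA$ is Cartier. For $n=dj+l$ with
$0\leq l<d$, the group $H^1(X,\cO_X(-nA))$ is dual to
$$H^1(X,\cO_X(K_X+\lceil lA\rceil)\otimes\cO_X(jdA)).$$
There are only finitely many $l$, so this is zero for $n\gg0$ by Serre
vanishing. On the other hand, Proposition~\ref{injective} applies to
$p^eA\geq p^eT$ for every $e\geq0$. Hence, for $e\gg 0$,
\[
H^1(X,\cO_X(-A))\hookrightarrow H^1(X,\cO_X(-p^eA))=0.\qedhere
\]
\end{proof}

The case $A=T$ is already the first theorem.

\begin{thm}[weak Kodaira vanishing theorem]\label{kodaira}
Let $A$ be an ample \R-divisor, and let $N$ and $N'$ be nef \R-divisors
with $N\not\equiv0$. If $r\geq H^2/(N\cdot H)$ and $A+rN+N'$ is Cartier,
then
$$H^i(X,K_X+A+rN+N')=0\qquad(i>0).$$
\end{thm}

\begin{proof}
The Cartier divisor $T:=A+rN+N'$ is ample and satisfies
$T\cdot H>rN\cdot H\geq H^2$. Apply Proposition~\ref{ample} to $T\geq T$.
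\end{proof}

If $N$ is Cartier, then $N\cdot H\geq1$. So Theorem~\ref{0kodaira} holds
with $m_0=H^2$. To pass to nef and big \R-divisors, we only have to lower
their coefficients slightly.

\begin{lem}\label{perturb}
For every nef and big \R-divisor $B$, there is an ample \Q-Cartier
\Q-divisor $A$ with $\lceil A\rceil=\lceil B\rceil$.
\end{lem}

\begin{proof}
The round-up of a real number does not change when the number is decreased
by a sufficiently small amount. Take $E\geq0$ as in Kodaira's lemma. For
small $\epsilon>0$, the divisor
$$B-\epsilon E=(1-\epsilon)B+\epsilon(B-E)$$
is ample and has round-up $\lceil B\rceil$. Write it as $\sum a_jD_j$ with
$a_j\in\mathbb R$ and $D_j$ effective Cartier divisors. Then
$A:=\sum a'_jD_j$ has the required properties for rational numbers
$a'_j\leq a_j$ close enough to $a_j$.
\end{proof}

\begin{thm}[weak Kawamata--Viehweg vanishing theorem]\label{kv}
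Given a nef and big \R-divisor $B$ and a nef \R-divisor $N\not\equiv0$,
there is a real number $r_0>0$ such that
$$H^i(X,K_X+\lceil B\rceil+M)=0\qquad(i>0)$$
for every Cartier divisor of the form $M=rN+N'$, where $r\geq r_0$ and $N'$
is a nef \R-divisor.
\end{thm}

\begin{proof}
Take $A$ as in Lemma~\ref{perturb} and a Cartier divisor $G\leq A$. Since
$N\cdot H>0$, we can choose $r_0>0$ with $(G+r_0N)\cdot H>H^2$. For $M$ as
in the statement, $A+M$ is an ample \Q-Cartier \Q-divisor, and
$$A+M\geq G+M,\qquad (G+M)\cdot H>H^2,\qquad
\lceil A+M\rceil=\lceil B\rceil+M.$$
Thus Proposition~\ref{ample} gives the vanishing.
\end{proof}

Since $X$ is only assumed to be normal, the statement for klt surfaces is
a special case.

\begin{cor}\label{klt}
Let $\Delta$ be an \R-divisor with coefficients in $[0,1)$, and let $D$ be
a \Z-divisor with $D-(K_X+\Delta)$ nef and big. Given a nef \R-divisor
$N\not\equiv0$, there is $r_0>0$ such that
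$$H^i(X,D+M)=0\qquad(i>0)$$
for every Cartier divisor $M=rN+N'$ with $r\geq r_0$ and $N'$ nef.
\end{cor}

\begin{proof}
Apply Theorem~\ref{kv} to $B:=D-(K_X+\Delta)$, whose round-up is $D-K_X$.
\end{proof}

We turn to multiplier ideals. A resolution of singularities appears only
here, as part of the definition.

\begin{dfn}\label{multiplier}
Suppose that $\Delta$ is an \R-divisor, not necessarily effective, with
$K_X+\Delta$ \R-Cartier. Choose a log resolution $\mu:Y\to X$ of
$(X,\Delta)$ (see \cite{Lipman}) and a canonical divisor $K_Y$ with
$\mu_*K_Y=K_X$. The \emph{multiplier ideal} is the fractional ideal
$$\mathcal J_\Delta:=\mu_*\cO_Y(K_Y-\lfloor\mu^*(K_X+\Delta)\rfloor).$$
\end{dfn}

\begin{thm}[weak Nadel vanishing theorem]\label{nadel}
Let $\Delta$ be as in Definition~\ref{multiplier}, and let $L$ be a Cartier
divisor with $B:=L-(K_X+\Delta)$ nef and big. Given a nef \R-divisor
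$N\not\equiv0$, there is $r_0>0$ such that
$$H^i(X,\mathcal J_\Delta\otimes\cO_X(L+M))=0\qquad(i>0)$$
for every Cartier divisor $M=rN+N'$ with $r\geq r_0$ and $N'$ nef.
\end{thm}

\begin{proof}
The divisor $\mu^*B$ is nef and big, and $\mu^*N\not\equiv0$ is nef. Let
$r_0$ be the larger of the two numbers which Theorem~\ref{kv} provides for
$(X,B,N)$ and for $(Y,\mu^*B,\mu^*N)$. Put
$$\mathcal G:=\cO_Y(K_Y+\lceil\mu^*B\rceil+\mu^*M).$$
As $\lceil\mu^*B\rceil=\mu^*L-\lfloor\mu^*(K_X+\Delta)\rfloor$, the
projection formula gives
$\mu_*\mathcal G\simeq\mathcal J_\Delta\otimes\cO_X(L+M)$.

For $i=1$, the Leray spectral sequence gives an injection
$H^1(X,\mu_*\mathcal G)\hookrightarrow H^1(Y,\mathcal G)$, and the latter
group is zero by Theorem~\ref{kv} on $Y$.

For $i=2$, note that the inclusion
$\mu_*\mathcal G\subset\cO_X(K_X+\lceil B\rceil+M)$ is an equality wherever
$\mu$ is an isomorphism. Its cokernel is therefore supported at finitely
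many points, and
$$H^2(X,\mu_*\mathcal G)\simeq H^2(X,K_X+\lceil B\rceil+M)=0$$
by Theorem~\ref{kv} on $X$.
\end{proof}

Taking $M=mN$ in Theorem~\ref{kv} and Theorem~\ref{nadel}, we obtain
Theorem~\ref{0kv} and Theorem~\ref{0nadel}.

\begin{rem}
Theorem~\ref{kodaira}, Theorem~\ref{kv}, Corollary~\ref{klt} and
Theorem~\ref{nadel} contain, respectively, Proposition~2.4, Theorem~2.6,
Theorem~2.11 and Theorem~2.9 of \cite{Tanaka1}. The only vanishing theorems
for surfaces used in the proofs of the non-vanishing and basepoint free
theorems \cite[Theorems~3.1 and 3.2]{Tanaka1} are Theorems~2.6 and 2.9 of
that paper. So those applications, too, do not depend on Fujita vanishing
or on the covering lemma.
\end{rem}

\end{document}
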